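# A short proof of Condon's asymptotic expansion for Mahler measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Condon proved that $m(P(x,x^n))-m(P(x,y))$ has a complete asymptotic expansion in powers of $1/n$, with explicit polylogarithmic coefficients, when $P$ and $\partial P/\partial y$ have no common zero with $|x|=1$. We derive the expansion from a partition of unity and one telescoping identity, whose remainder is bounded pointwise. The proof needs the hypothesis only on the torus $|x|=|y|=1$.

## 1. Introduction

Let $\mathbb T$ be the unit circle. The Mahler measure $m(P)$ of a nonzero polynomial is the mean of $\log|P|$ over the unit torus. For $P\in\mathbb C[x,y]$ put
$$\Delta_n(P)=m\bigl(P(x,x^n)\bigr)-m\bigl(P(x,y)\bigr).$$
This is defined whenever $P(x,x^n)\not\equiv0$, and in particular for $n>\deg_xP$.

### Previous results

Boyd [1] proved that $\Delta_n(P)\to0$ and found the leading term for $P=1+x+y$. Lawton [5] extended the limit theorem to more variables, and Duke [4] found the leading term for the trinomials $1+x^m+x^n$.

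Condon [3, Theorem 2] obtained the complete expansion of $\Delta_n(P)$, assuming that $P$ and $P_y=\partial P/\partial y$ have no common zero on $\mathbb T\times\mathbb C$. His theorem is reviewed in [2]. His proof is the only one I know of.

### Statement

We assume only the following.

> **(H)** $P$ and $P_y$ have no common zero on $\mathbb T^2$.

Let $Z$ be the set of zeros of $P$ on $\mathbb T^2$. For $(\alpha,\beta)\in Z$ with $\alpha=e^{it_0}$, the implicit function theorem gives a unique real-analytic function $\rho$ near $t_0$ such that $\rho(t_0)=\beta$ and $P(e^{it},\rho(t))=0$.

Following Condon, put $s(\alpha,\beta)=1$ if $|\rho(t)|-1$ changes from negative to positive as $t$ increases through $t_0$. Put $s(\alpha,\beta)=-1$ for the opposite change, and $s(\alpha,\beta)=0$ otherwise. Call $(\alpha,\beta)$ a *crossing* if $s(\alpha,\beta)\ne0$, and let $\mathcal C$ be the set of crossings.

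Define
$$w_{p,q}=x^py^{q-1}\,\frac{\partial_x^p\partial_y^qP}{P_y},\qquad \lambda=-w_{1,0}=-\frac{xP_x}{yP_y},\qquad D=x\,\partial_x+\lambda\,y\,\partial_y .$$
Thus $D$ is the derivative $x\,d/dx$ along the level curves of $P$. Define rational functions $\Omega_{r,a}$, for $r\ge1$ and $a\in\mathbb Z$, by
$$\Omega_{1,2}=1,\qquad \Omega_{1,a}=0\quad(a\ne2),\qquad \Omega_{r+1,a}=\lambda\,\Omega_{r,a}+D\Omega_{r,a-1}.\tag{1}$$
For $r\ge2$, induction shows that $\Omega_{r,a}=0$ unless $2\le a\le r$. (If $P_y\equiv0$, then $Z$ is empty and these functions are not needed.)

Write $\mathfrak R_a=\operatorname{Re}$ for even $a$ and $\mathfrak R_a=\operatorname{Im}$ for odd $a$. A function on $\mathbb R$ is *quasiperiodic* if it is a finite sum of continuous periodic functions.

**Theorem.** *Let $P\in\mathbb C[x,y]$ satisfy* (H).

**(a)** *The set $\mathcal C$ is finite, and for every $k\ge1$,*
$$\Delta_n(P)=\sum_{r=2}^{k-1}\frac{c_r(n)}{n^r}+O_{P,k}(n^{-k}),$$
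*where*
$$c_r(n)=\frac1\pi\sum_{(\alpha,\beta)\in\mathcal C}s(\alpha,\beta)\sum_{a=2}^{r}\mathfrak R_{a+1}\bigl(\Omega_{r,a}(\alpha,\beta)\bigr)\,\mathfrak R_a\bigl(\operatorname{Li}_a(\beta/\alpha^n)\bigr).\tag{2}$$
*Each $c_r$ is the restriction of a quasiperiodic function.*

**(b)** *For $2\le a\le r$, the function $\Omega_{r,a}$ is given by an integer polynomial in the $w_{p,q}$ that does not depend on $P$. It coincides with Condon's explicit expression $\Psi_{r,a}(w)$.*

**(c)** *If $P$ is irreducible and $Z$ is infinite, then $\mathcal C=\varnothing$. Hence for irreducible $P$ the sum in* (2) *may be taken over Condon's set $\mathcal E$, which is $Z$ if $Z$ is finite and is empty otherwise.*

**(d)** *If $P$ has algebraic coefficients, then the crossings have algebraic coordinates. Hence, apart from the displayed factor $1/\pi$, formula* (2) *is a $\overline{\mathbb Q}$-linear combination of polylogarithms of algebraic numbers.*

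This contains Condon's theorem, including his formula for the coefficients.

### What is new

The main contribution is the proof of (a) in §2.

Condon's proof rests on eleven lemmas. It labels all roots of $P(x,\cdot)$ on a slit annulus and follows their monodromy. Roots that stay on $\mathbb T$ receive a separate argument. For the other roots, it expands the logarithm in a power series and integrates each term by parts. It then needs a Laplace-type estimate, depending on the order of contact of each root with $\mathbb T$, to sum the infinitely many remainders.

None of these steps occurs below. Roots away from $\mathbb T$ contribute a smooth function on the torus, which is negligible. For a root near $\mathbb T$, the function $\lambda$ is bounded, so we can write down a finite approximate primitive of the integrand. Its jump is the whole expansion. The same computation covers roots that cross the circle, touch it, or stay on it.

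The integration by parts behind this primitive appears in [3, Lemma 5], for roots that stay on $\mathbb T$, where it yields no main term. The new observation is that, after localisation, it proves the entire expansion and produces the recursion (1).

The proof also covers more polynomials.

- The polynomial $1+x+y^2$ satisfies (H) but not Condon's hypothesis.
- The argument in [3, §4] assumes that $\operatorname{Res}_y(P,P_y)$ has no zero on $\mathbb T$. This is slightly stronger than the hypothesis stated there, as $P=1+(1+x)y$ shows. Here the leading coefficient in $y$ may vanish on $\mathbb T$.

We use no result of [3]. About polylogarithms we need only the following standard facts. The function $\operatorname{Li}_a$ is holomorphic on $\mathbb C\setminus[1,\infty)$, with $\operatorname{Li}_1(z)=-\log(1-z)$ and $z\operatorname{Li}_{a+1}'(z)=\operatorname{Li}_a(z)$. For $a\ge2$ it equals $\sum_{j\ge1}z^j/j^a$ on the closed unit disc, where it is continuous and bounded by $\pi^2/6$.

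## 2. Proof of the expansion

Fix $k\ge1$. We may assume that $n$ is large, since finitely many values of $n$ can be absorbed into the implied constant.

### Step 1. Localise

For a function $f$ on $(\mathbb R/2\pi\mathbb Z)^2$, put
$$\delta_n(f)=\frac1{2\pi}\int_0^{2\pi}f(t,nt)\,dt-\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}f(t,u)\,du\,dt .$$
Then $\Delta_n(P)=\delta_n\bigl(\log|P(e^{it},e^{iu})|\bigr)$. If $f$ is smooth, its Fourier coefficients satisfy $\hat f(j,l)=O(|j|^{-k-1})$ uniformly in $l$. This gives the standard estimate (compare [2, §§3–4])
$$\delta_n(f)=\sum_{l\ne0}\hat f(-nl,l)=O(n^{-k}).\tag{3}$$

Fix $t_0$. By (H), $P(e^{it_0},y)$ is a nonzero polynomial whose roots on $\mathbb T$, if any, are simple. On a small open interval $I$ centred at $t_0$, these roots extend to real-analytic roots $\rho_j(t)$ that remain distinct, simple and nonzero. Polynomial division gives
$$P(e^{it},y)=U(t,y)\prod_j\bigl(y-\rho_j(t)\bigr),$$
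where $U$ is smooth and $U(t_0,\cdot)$ has no zero on $\mathbb T$. Shrink $I$ so that $U$ has no zero on $I\times\mathbb T$ and so that, for each $j$,
$$\text{either }|\rho_j|\equiv1\text{ on }I,\quad\text{or }|\rho_j|\ne1\text{ throughout }I\setminus\{t_0\}.\tag{4}$$
This is possible because $|\rho_j|^2-1$ is real-analytic. Any crossing above $I$ then lies above its centre.

Cover $\mathbb R/2\pi\mathbb Z$ by finitely many such intervals with distinct centres. It follows that $\mathcal C$ is finite and that each crossing lies above exactly one interval. Take a smooth partition of unity $(\chi_I)$, with $\chi_I$ compactly supported in $I$. If a crossing lies above the centre of $I$, then the other cutoffs vanish near that centre, so $\chi_I=1$ near it.

Each function $\chi_I(t)\log|U(t,e^{iu})|$ is smooth, so (3) applies to it. By Jensen's formula, the mean of $\log|e^{iu}-\rho|$ over $u$ is $\log^+|\rho|$. Therefore
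$$\Delta_n(P)=\sum_{I,j}T(\chi_I,\rho_j)+O(n^{-k}),\tag{5}$$
where
$$T(\chi,\rho)=\frac1{2\pi}\int_I\chi(t)\Bigl(\log|e^{int}-\rho(t)|-\log^+|\rho(t)|\Bigr)dt .$$

### Step 2. Telescope

Fix one term $T=T(\chi,\rho)$. Put $(\alpha,\beta)=(e^{it_0},\rho(t_0))$ and $s=s(\alpha,\beta)$. We evaluate functions of $(x,y)$ at $(e^{it},\rho(t))$, so that $D=-i\,d/dt$ and $D\rho=\lambda\rho$. Put
$$z(t)=\rho(t)e^{-int},\qquad\text{so that}\qquad Dz=-(n-\lambda)z .$$
Take $n$ so large that $|\lambda|<n/2$ on the support of $\chi$.

Define functions of $t$ by
$$L_a=\begin{cases}\operatorname{Li}_a(z)&\text{if }|z|\le1,\\[2pt] (-1)^{a-1}\operatorname{Li}_a(1/z)&\text{if }|z|>1.\end{cases}$$
By (4), a single case applies on each side of $t_0$. In both cases the integrand of $T$ is $-\chi\operatorname{Re}L_1$, and
$$DL_a=-(n-\lambda)L_{a-1}\qquad(a\ge2,\ t\ne t_0,\ z\ne1).$$

Now set
$$A_2=\frac{\chi}{n-\lambda},\qquad A_{a+1}=\frac{DA_a}{n-\lambda},\qquad G=\sum_{a=2}^{k+1}A_aL_a .\tag{6}$$
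The derivative of $G$ telescopes:
$$DG=-\chi L_1+(DA_{k+1})\,L_{k+1}.\tag{7}$$
Write $h=1/n$, so that $1/(n-\lambda)=h/(1-h\lambda)$. By induction, $A_a$ is $h^{a-1}$ times a function that is smooth in $(t,h)$ near $h=0$ and vanishes for $t\notin\operatorname{supp}\chi$. Since $|L_{k+1}|\le\pi^2/6$, the last term of (7) is $O(n^{-k})$, uniformly in $t$.

We integrate (7) on each side of $t_0$. This is legitimate: as $Dz\neq0$ on $\operatorname{supp}\chi$, the function $1-z$ has only finitely many zeros there, all simple. At these zeros $DG$ has at worst logarithmic singularities, while $G$ is continuous away from $t_0$. Since $G$ vanishes near the ends of $I$, we obtain
$$T=\frac1{2\pi}\operatorname{Re}\int_IDG\,dt+O(n^{-k})=\frac1{2\pi}\operatorname{Im}\bigl(G(t_0^-)-G(t_0^+)\bigr)+O(n^{-k}).$$

Put $\zeta=z(t_0)=\beta/\alpha^n\in\mathbb T$. The definitions of $L_a$ and $s$ give
$$L_a(t_0^-)-L_a(t_0^+)=s\bigl(\operatorname{Li}_a(\zeta)+(-1)^a\operatorname{Li}_a(\bar\zeta)\bigr)\qquad(a\ge2).$$
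The bracket is $2\operatorname{Re}\operatorname{Li}_a(\zeta)$ for even $a$ and $2i\operatorname{Im}\operatorname{Li}_a(\zeta)$ for odd $a$. Hence
$$T=\frac s\pi\sum_{a=2}^{k+1}\mathfrak R_{a+1}\bigl(A_a(t_0)\bigr)\,\mathfrak R_a\bigl(\operatorname{Li}_a(\zeta)\bigr)+O(n^{-k}).\tag{8}$$

### Step 3. Expand in $1/n$

If $s=0$, then $T=O(n^{-k})$. Otherwise $\chi=1$ near $t_0$, and there (6) reads
$$A_2=h+h\lambda A_2,\qquad A_a=h\,(\lambda A_a+DA_{a-1})\quad(a\ge3).$$
Comparing Taylor coefficients in $h$ gives exactly the recursion (1). By Taylor's theorem,
$$A_a(t_0)=\sum_{r=1}^{k-1}\frac{\Omega_{r,a}(\alpha,\beta)}{n^r}+O(n^{-k}).$$
Insert this into (8). The term $r=1$ vanishes, because $\mathfrak R_3(\Omega_{1,2})=\operatorname{Im}1=0$. Each crossing occurs exactly once in (5), so summing gives the expansion with coefficients (2).

Finally, for $a\ge2$ the function $\nu\mapsto\operatorname{Li}_a(\beta e^{-i\nu t_0})$ is continuous and periodic on $\mathbb R$. Thus $c_r$ is the restriction of a quasiperiodic function. This proves (a). ∎

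## 3. The algebraic assertions

**The first assertion of (b).** The quotient rule gives
$$x\,\partial_xw_{p,q}=(p-w_{1,1})\,w_{p,q}+w_{p+1,q},\qquad y\,\partial_yw_{p,q}=(q-1-w_{0,2})\,w_{p,q}+w_{p,q+1}.$$
Since $\lambda=-w_{1,0}$, the derivation $D$ maps integer polynomials in the $w_{p,q}$ to integer polynomials, by rules independent of $P$. The assertion follows from (1).

**Parts (c) and (d).** We use reflection in the torus, as Condon does. Let $(\alpha,\beta)$ be a crossing, with local root $\rho$, and let $R$ be an irreducible factor of $P$ vanishing there. Since $P_y(\alpha,\beta)\ne0$, the cofactor $P/R$ does not vanish there. Hence $R(e^{it},\rho(t))\equiv0$. Put
$$R^\star(x,y)=x^{\deg_xR}\,y^{\deg_yR}\;\overline{R(1/\bar x,1/\bar y)} .$$

For $t\ne t_0$ near $t_0$, the number $1/\overline{\rho(t)}$ is close to $\beta$ and differs from $\rho(t)$. By uniqueness in the implicit function theorem, it is not a root of $P(e^{it},\cdot)$. So $R^\star(e^{it},\rho(t))\ne0$, and therefore $R\nmid R^\star$.

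By Bézout's theorem, $R$ and $R^\star$ have finitely many common zeros. These include all zeros of $R$ on $\mathbb T^2$. In particular, an irreducible $P$ with a crossing has finite $Z$, which proves (c).

If $P$ has algebraic coefficients, we may scale $R$ so that $R$ and $R^\star$ do too. Their finitely many common zeros, including $(\alpha,\beta)$, are then algebraic. So are the real and imaginary parts of $\Omega_{r,a}(\alpha,\beta)$. Since $\mathfrak R_a(\operatorname{Li}_a(\zeta))$ is a $\mathbb Q(i)$-linear combination of $\operatorname{Li}_a(\zeta)$ and $\operatorname{Li}_a(\bar\zeta)$, this proves (d). ∎

## 4. Agreement with Condon's closed form

It remains to check that Condon's explicit expression solves (1). This is a computation with power series, and nothing above depends on it.

Since $w_{0,1}=1$, his definition reads
$$\Psi_{r,a}(w)=\sum_{j,l}(-1)^{j-b}\begin{bmatrix}j\\ b\end{bmatrix}\begin{Bmatrix}r-1\\ l\end{Bmatrix}B_{l,j}(Q_1,Q_2,\dots),\qquad b=r-a+1.\tag{9}$$
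The brackets and braces are the unsigned Stirling numbers of the first and second kind, the $B_{l,j}$ are the partial Bell polynomials, and
$$Q_l=l!\sum_{\mathbf e}(-1)^{\kappa}(\kappa-1)!\prod_{p,q}\frac1{e_{p,q}!}\Bigl(\frac{w_{p,q}}{p!\,q!}\Bigr)^{e_{p,q}},\qquad \kappa=\sum_{p,q} e_{p,q}.$$
Here $\mathbf e$ runs over the families of nonnegative integers indexed by $(p,q)\ne(0,0),(0,1)$ with $\sum p\,e_{p,q}=l$ and $\sum q\,e_{p,q}=\kappa-1$. Condon also includes a factor $w_{0,1}^{\,2l-1-\kappa}$ for homogeneity. Its exponent is automatically nonnegative, because $2p+q\ge2$ for every index.

Fix any point $(\alpha,\beta)\in\mathbb C^2$ with $\alpha\beta P_y(\alpha,\beta)\ne0$, and evaluate the $w_{p,q}$ there. In the coordinates $x=\alpha(1+X)$ and $y=\beta(1+Y)$, the level curve of $P$ through this point is
$$Y+H(X,Y)=0,\qquad H=\sum_{(p,q)\ne(0,0),(0,1)}w_{p,q}\,\frac{X^pY^q}{p!\,q!}.$$
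Let $Y=\eta(X)$ be its local solution. On a small circle around $Y=0$ we have $|H|\le|Y|/2$ for all small $X$. Rouché's theorem, the residue theorem and an integration by parts give
$$\eta(X)=\frac1{2\pi i}\oint Y\,d\log\Bigl(1+\frac HY\Bigr)=-\frac1{2\pi i}\oint\log\Bigl(1+\frac HY\Bigr)dY=\sum_{\kappa\ge1}\frac{(-1)^\kappa}{\kappa}\,[Y^{\kappa-1}]H^\kappa .$$
By the multinomial theorem, $\eta(X)=\sum_{l\ge1}Q_lX^l/l!$. (This is the classical Lagrange–Yuzhakov computation; see Sokal [6]. The resulting formula for implicit derivatives is that of Comtet and Fiolet, as corrected by Wilde [7].)

Parametrise the curve by $X=e^v-1$. Then $D=d/dv$ and $D(1+\eta)=\lambda\,(1+\eta)$. For a parameter $\mu$, induction using (1) gives
$$D^{r-1}(1+\eta)^\mu=(1+\eta)^\mu\sum_a\Omega_{r,a}\,\mu^{r-a+1}.$$
Thus $\Omega_{r,a}(\alpha,\beta)$ is the coefficient of $\mu^b\,v^{r-1}/(r-1)!$ in $(1+\eta)^\mu$. The generating functions of the Stirling numbers and Bell polynomials are
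$$(1+\eta)^\mu=\sum_{j,b}(-1)^{j-b}\begin{bmatrix}j\\ b\end{bmatrix}\mu^b\,\frac{\eta^j}{j!},\qquad 
\frac{\eta^j}{j!}=\sum_lB_{l,j}(Q_1,Q_2,\dots)\frac{X^l}{l!},\qquad
\frac{X^l}{l!}=\sum_N\begin{Bmatrix}N\\ l\end{Bmatrix}\frac{v^N}{N!}.$$
Composing them shows that this coefficient is (9). This completes the proof of (b), and of the theorem. ∎

## 5. An example

The recursion (1) gives
$$\Omega_{r,2}=\lambda^{r-1},\qquad \Omega_{3,3}=D\lambda,\qquad \Omega_{4,3}=3\lambda\,D\lambda,\qquad \Omega_{4,4}=D^2\lambda .$$

Take $P=1+x+y$ and $\xi=e^{2\pi i/3}$. On the curve $P=0$ we have $\lambda=x/(1+x)$ and $D\lambda=\lambda(1-\lambda)$. The crossings are $(\bar\xi,\xi)$, with $s=1$, and $(\xi,\bar\xi)$, with $s=-1$. They contribute equally to (2). At the first, $\lambda=e^{-i\pi/3}$, $D\lambda=1$ and $D^2\lambda=i\sqrt3$. With $\zeta=\xi^{n+1}$ we get
$$c_2=-\frac{\sqrt3}{\pi}\operatorname{Re}\operatorname{Li}_2(\zeta),\qquad
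c_3=c_2+\frac2\pi\operatorname{Im}\operatorname{Li}_3(\zeta),\qquad
c_4=\frac3\pi\operatorname{Im}\operatorname{Li}_3(\zeta)+\frac{2\sqrt3}{\pi}\operatorname{Re}\operatorname{Li}_4(\zeta).$$
For $n\equiv2\pmod3$ these are $c_2=c_3=-\sqrt3\,\pi/6$ and $c_4=\sqrt3\,\pi^3/45=1.19343\ldots$. They agree with Boyd's leading term and with [3, Table 3].
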